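# Forgetting Finds the Optimum: Reinforcement with Fading Memories in Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several agents choose actions with probabilities proportional to the rewards they remember. With perfect memory they can lock into an inferior convention, even in Lewis's signaling game. We show that fading memory removes this failure in every finite team problem. Suppose that the participants in a reward forget it together, after a lifespan with mean $m$ and an arbitrary distribution. Then the steady state is governed by an explicit Gibbs measure at inverse temperature $m$, and its reward rate is within $O(\log m/m)$ of the global optimum.

For exponential lifespans, the learning time is $e^{m\Delta}$ up to polynomial factors, where $\Delta$ is the depth of the deepest trap of the payoff function. A memory that grows like $c\log t$ is almost surely optimal in the long run if $c\Delta<1$, and can fail if $c\Delta>1$. Every Lewis game has $\Delta=0$. For such problems we also prove long-run optimality under independent forgetting and under Roth–Erev discounting.

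## 1 Introduction

Choosing an action with probability proportional to its past rewards is a standard model of learning (Roth and Erev, 1995). One agent who does so with perfect memory finds her best action (Beggs, 2005). A group need not find its best joint action, because early accidents can become permanent.

Xu and Yun (2019) analyzed a single agent whose rewards fade. They asked what happens in games, whether the lifespan distribution matters, how steady-state performance trades against speed, and whether forgetting is ever worth inducing. We address these four questions for agents with common interests.

*Example 1 - Signaling.* Nature draws a state $j$ with probability $\varphi_j>0$. A sender sees it and chooses a signal. A receiver sees only the signal and guesses the state. Both are rewarded if the guess is right (Lewis, 1969). With three equally likely states and three signals, reinforcement with perfect memory converges with positive probability to a language that confuses two states (Hu, Skyrms and Tarrès, 2011). Simulations suggest that forgetting helps (Barrett and Zollman, 2009).

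*Example 2 - Team Decisions.* The departments of a firm choose their policies separately. Customers arrive at a rate that depends on all the choices, stay for a random time, and leave. Each department favors the policies that brought in its current customers. The arrival rate may have many strict local maxima.

**Preview of main results.** Forgetting acts as simulated annealing, with the memory span as inverse temperature. This gives global optimality, the exponential rate of the learning time, and a sharp limit on how fast memory may grow. When the payoff has no traps, optimality survives very different ways of forgetting.

### 1.1 The Model

There is a finite set $\mathcal I$ of *urns*, one for each decision point, and urn $i$ has a finite action set $\mathcal K_i$. Let $\mathcal X$ be the set of mixed profiles $x=(x_{ik})$, a product of simplices of total dimension $d$.

Rewards have *types* in a finite set $\Omega$. A type $\omega$ specifies a nonempty set $I(\omega)$ of participating urns, an action $\omega_i$ for each of them, and a rate $\lambda_\omega>0$. Put
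$$x(\omega)=\prod_{i\in I(\omega)}x_{i\omega_i},\qquad b_\omega(x)=\lambda_\omega x(\omega),\qquad u(x)=\sum_\omega b_\omega(x).$$
Under $x$, rewards of type $\omega$ arrive at rate $b_\omega(x)$, so $u$ is the total reward rate.

This covers every finite team with nonnegative payoffs, in normal form, or in extensive form provided that no play visits an information set twice. In Example 1 there is an urn for each state and each signal. The type $(j,\sigma)$, of rate $\varphi_j$, requires urn $j$ to choose signal $\sigma$ and urn $\sigma$ to guess $j$.

Let $N_\omega(t)$ count the remembered rewards of type $\omega$, and let $Q_{ik}=\sum_{\omega:\,\omega_i=k}N_\omega$. Given $\alpha>0$, the *reward matching* rule is
$$p_{ik}(N)=\frac{Q_{ik}+\alpha}{\sum_{l\in\mathcal K_i}(Q_{il}+\alpha)}.\tag{1}$$
Write $p(t)=p(N(t))$. Actions are drawn afresh at every play, so type $\omega$ arrives at rate $b_\omega(p(t))$. Rewards have i.i.d. positive lifespans of mean $m$, and an expiring reward leaves all its urns. A constant lifespan needs no coordination: each agent counts her own rewards over the last $m$ time units.

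We also consider *randomized matching* with update rate $\beta\in(0,\infty)$. At the points of a Poisson process of rate $\beta$, each urn draws a mixed action $x_i\sim\mathrm{Dirichlet}(\alpha+Q_i)$, whose mean is (1), and holds it until the next update.

### 1.2 Performance Metrics and Scaling Regime

The problem is fixed and $m$ is large. The benchmark is $u^*=\max_{\mathcal X}u$.

The *depth* $\Delta$ is the infimum of all $\delta\ge0$ such that every $x\in\mathcal X$ can be joined to a global maximizer by a continuous path on which $u\ge u(x)-\delta$.

Let $\Lambda=\sum_\omega\lambda_\omega$. For exponential lifespans, the *learning time* $T_m(\epsilon)$ is the infimum of all $t$ such that
$$\mathbb P\big(u(p(s))\ge u^*-\epsilon\big)\ge 3/4\quad\text{for all }s\ge t,$$
from every initial memory with at most $\Lambda m$ rewards.

### 1.3 Notation

We write $|\cdot|$ for the $\ell^1$ norm and $e_\omega$ for a unit vector. The measure $D$ on $\mathcal X$ is the product of the $\mathrm{Dirichlet}(\alpha,\dots,\alpha)$ laws. The law of independent Poisson variables with means $mb_\omega(x)$ is $P_x$. Positive constants $C$ and $\kappa$ may change from line to line and never depend on $m$. We assume $m\ge2$.

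## 2 Main Results

Define
$$\rho_m(dx)=Z_m^{-1}e^{mu(x)}D(dx),\qquad \pi_m=\int P_x\,\rho_m(dx),\tag{2}$$
where $Z_m$ is the normalizing constant.

**Theorem 2.1 (Steady State).** *Fix $\alpha>0$ and any lifespan distribution of mean $m$. Under reward matching, and under randomized matching at any update rate, $N(t)$ converges in total variation to $\pi_m$. The steady-state reward rate is $R_m=\int u\,d\rho_m$. Moreover, for all $\epsilon>0$,*
$$u^*-R_m\le\frac{\alpha d\log m+C}{m},\qquad \pi_m\{N:u(p(N))\le u^*-\epsilon\}\le m^Ce^{-\epsilon m}.$$

The next two theorems concern reward matching with exponential lifespans and fixed $\alpha$.

**Theorem 2.2 (Learning Time).** *For each $\epsilon>0$ and all large $m$, $T_m(\epsilon)\le m^Ce^{m\Delta}$. If $\Delta>0$ and $\epsilon$ is small enough, then also $T_m(\epsilon)\ge m^{-C}e^{m\Delta}$ for all large $m$.*

**Theorem 2.3 (Growing Memory).** *Start with an empty memory, and let each reward be forgotten at rate $1/m(t)$ at time $t$.*

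1. *If $m(t)=2\vee\lceil c\log t\rceil$ with $c>0$ and $c\Delta<1$, then $u(p(t))\to u^*$ in probability, and $t^{-1}\int_0^tu(p(s))\,ds\to u^*$ almost surely.*
2. *If instead $c\Delta>1$, then $\limsup_t u(p(t))<u^*$ with positive probability.*
3. *If $\Delta=0$, the conclusions of item 1 also hold for $m(t)=2\vee\lceil t^\gamma\rceil$, for all small $\gamma>0$.*

The last theorem concerns a wider class of models, started with an empty memory.

- **Forgetting.** A reward of type $\omega$ that arrives at time $s$ contributes $Y_i((t-s)/m)$ to $Q_{i\omega_i}(t)$, for each $i\in I(\omega)$. Each reward has its own independent copy of $(Y_i)_{i\in\mathcal I}$. Each $Y_i:[0,\infty)\to[0,1]$ is nonincreasing and right-continuous, with $\mathbb EY_i(a)=e^{-a}$. This includes independent exponential lifespans in different urns, and deterministic discounting.
- **Choice.** The probability $p_{ik}(t)$ is proportional either to $Q_{ik}+\alpha$ or to $Q_{ik}\vee\alpha$.
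- **Updates.** Either actions are drawn afresh at every play ($\beta=\infty$), or the urns draw pure actions from $p$ at the points of a Poisson process of fixed rate $\beta$ and hold them in between.

For one urn, this class contains the model of Xu and Yun at any fixed update rate.

**Theorem 2.4 (General Forgetting).** *Suppose that $\Delta=0$ and that every action occurs in some type. For any model in this class and any $\epsilon>0$, there are $\alpha_0,\kappa>0$ such that, for all large $m$ and all $\alpha\in[1/m,\alpha_0m]$,*
$$\limsup_{t\to\infty}\mathbb P\big(u(p(t))<u^*-\epsilon\big)\le e^{-\kappa m}.$$

**Corollary 2.5 (Signaling).** *Every Lewis game has $\Delta=0$, whatever the numbers of states and signals and the state probabilities. Hence its learning time is polynomial in $m$, and both Theorem 2.3(3) and Theorem 2.4 apply to it.*

### 2.1 Implications of the Theorems

**Finite memory beats perfect memory.** The rate $R_m$ is nondecreasing and tends to $u^*$. Yet perfect memory can fail, as Example 1 shows. Theorem 2.3 says how much memory a team can afford.

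**Steady state versus speed.** Suppose two players earn rate $A$ for matching on one action, $B<A$ for matching on the other, and nothing otherwise. The mixed equilibrium has value $AB/(A+B)$, so $\Delta=B^2/(A+B)$. A steady-state loss of $O(\log m/m)$ comes with a learning time of about $e^{mB^2/(A+B)}$.

**Insensitivity.** The law $\pi_m$ depends on lifespans only through their mean. Xu and Yun observed approximate insensitivity in simulations of their rule. Under randomized matching, the steady state does not depend on the update rate either.

**Potential games.** The payoffs of any finite exact potential game can be written as $\sum_{S\ni i}\Phi_S(a_S)$, with potential $\sum_S\Phi_S$ (Ui, 2000). Add constants to make each $\Phi_S$ positive, and let the group $S$ receive joint rewards at rate $\Phi_S(a_S)$. Each player then reinforces only her own rewards, and $u$ is a potential. When payoffs are generated in this way, Theorem 2.1 selects the global maximizers of the potential.

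## 3 Related Literature

Argiento, Pemantle, Skyrms and Volkov (2009) proved that perfect memory yields optimal signaling with two equally likely states and two signals. Hu, Skyrms and Tarrès (2011) showed that this fails in larger games. They also record Skyrms's question of finding the simplest mechanism that ensures successful signaling. Barrett and Zollman (2009) give simulation evidence for three forgetful rules, which differ in detail from ours. We know of no earlier proof that proportional reinforcement with forgetting solves general Lewis games.

Efficient outcomes are known for other dynamics. These include population models of signaling (Pawlowitsch, 2007; Fox, Touri and Shamma, 2015), log-linear learning (Blume, 1993), and algorithms designed for teams (Yongacoglu, Arslan and Yüksel, 2022). Chasparis (2019) studies learning automata with fading memory in the limit of vanishing perturbations. Here $\alpha$ need not vanish.

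The closest precedent for (2) is the evolutionary model of Watkins and Buttkewitz (2014) and Lember and Watkins (2019). A population of fixed size breeds from a product of Pólya urns and is selected by fitness. Its stationary law is an exchangeable law times a product of fitnesses, and it concentrates on the fittest genome. Formula (2) is a Poisson form of their identity, and we claim no novelty for that algebra. Insensitivity is likewise familiar in reversible queueing networks (Kelly, 1979).

The depth and the logarithmic threshold are modeled on Hajek's (1988) theorem for simulated annealing. The process here is not a Metropolis chain, and the relevant landscape is the payoff over mixed profiles. The models of Theorem 2.4 are in general not reversible. Its proof follows the philosophy of Freidlin and Wentzell (1998), and uses the free energy of the EM algorithm (Neal and Hinton, 1998) as a potential function.

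## 4 Proof Overview

Section 5 shows that, in steady state, the memory is a Poisson sample from a hidden profile with law $\rho_m$. Section 6 turns paths in $\mathcal X$ into paths of memory states and bounds hitting times by effective resistance. Section 7 applies these bounds on each interval where $m(t)$ is constant.

Section 8 does not use reversibility. It shows that leaving the optimum is exponentially unlikely, while returning to it has arbitrarily small exponential cost. The difficulties are plateaus of $u$ and nearly empty urns, near which the fluid dynamics are discontinuous.

## 5 The Steady State

### 5.1 Invariance and Convergence

Let $L$ be a lifespan. Define a joint law $\Pi$ as follows. Draw $x\sim\rho_m$. Given $x$, let the types and residual lifespans of the remembered rewards form a Poisson process with intensity $b_\omega(x)\mathbb P(L>r)\,dr$. Then $N$ has law $P_x$ given $x$. Two operations preserve $\Pi$.

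The first is to hold $x$ fixed and let time pass. The types then evolve as independent stationary $M/G/\infty$ queues.

The second is to redraw $x$ from $\bigotimes_i\mathrm{Dirichlet}(\alpha+Q_i)$. The likelihood of the memory, as a function of $x$, is proportional to $e^{-mu(x)}\prod_{i,k}x_{ik}^{Q_{ik}}$. Its first factor cancels the tilt in $\rho_m$, so this Dirichlet product is the conditional law of $x$ given the memory. In particular,
$$\mathbb E_\Pi[x(\omega)\mid N]=p(N)(\omega).\tag{3}$$

Thus $\Pi$ is invariant for randomized matching. It is also preserved if updates occur at times $0,h,2h,\dots$.

To pass to reward matching, generate *candidate* rewards of type $\omega$ at rate $\lambda_\omega$, each with a lifespan. Reward matching accepts a candidate with probability $p(N)(\omega)$. The mesh-$h$ process accepts it with probability $x(\omega)$.

Fix a finite horizon. With probability tending to one as $h\to0$, no candidate's arrival shares its mesh interval with another arrival or expiry. On this event each draw of $x$ is used at most once, and by (3) the two memory processes have the same conditional law. So the memory marginal of $\Pi$ is invariant for reward matching.

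For convergence, drive two copies with the same candidates, update times and auxiliary randomness. The $M/G/\infty$ queue of all candidates empties infinitely often, and infinitely many of its idle periods contain an update. The copies agree from the first such period after their initial rewards have expired. By (3), the steady-state reward rate is $R_m$ under both rules.

### 5.2 Near Optimality

Since $u$ is affine in each urn, some vertex of $\mathcal X$ maximizes it. The $1/m$-neighborhood of that vertex has $D$-measure at least $\kappa m^{-\alpha d}$. Hence
$$Z_m\ge\kappa m^{-\alpha d}e^{mu^*}.\tag{4}$$
The function $m\mapsto\log Z_m$ is convex, vanishes at $0$, and has derivative $R_m$. So $R_m\ge m^{-1}\log Z_m$, which gives the first bound of Theorem 2.1.

For the second bound, and for later use, define
$$w(N,x)=e^{mu(x)}P_x(N)=\prod_\omega\frac{(mb_\omega(x))^{N_\omega}}{N_\omega!},$$
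$$\nu(N)=\int w(N,x)D(dx),\qquad w^*(N)=\max_xw(N,x).$$
Then $\pi_m=\nu/Z_m$ and $\nu\le w^*$. A *mode* of $P_x$ is a state with $N_\omega\le mb_\omega(x)\le N_\omega+1$ for all $\omega$.

**Lemma 5.1.** *Fix $B>0$ and $\ell\in\mathbb R$.*

(a) *If $|N|\le Bm$, then $\nu(N)\ge m^{-C}w^*(N)$ and $\nu(N)\ge e^{-Cm}$.*

(b) *If $N$ is a mode of $P_x$, then $w(N,x)\ge m^{-C}e^{mu(x)}$.*

(c) *If $y$ lies on a segment from $p(N)$ to some $p(N+e_\omega)$, then $w(N,y)\ge w^*(N)/C$. For every $h$, the states $N$ admitting such a $y$ with $u(y)\le h$ have total $\nu$-mass at most $m^Ce^{mh}$.*

(d) *If $\nu(N)\ge e^{m\ell}$, then $|N|\le Cm$. For all $a\ge e^{m\ell}$, $\nu\{N:\nu(N)\le a\}\le m^Ca$.*

The proof is in Appendix B.1. Part (c), with $y=p(N)$, and (4) complete the proof of Theorem 2.1. ∎

## 6 The Learning Time

With exponential lifespans, $N(\cdot)$ is a Markov chain. By (3),
$$\nu(N)\,b_\omega(p(N))=\nu(N+e_\omega)\,(N_\omega+1)/m.\tag{5}$$
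So the chain is reversible, and (5) is the conductance of the edge $\{N,N+e_\omega\}$. Invariance of $\nu$ gives
$$\mathbb P_N(N(t)\in A)\le\nu(A)/\nu(N).\tag{6}$$
In the same way, the probability of crossing a given set of edges by time $t$ is at most $2t/\nu(N)$ times their total conductance.

**Lemma 6.1 (Ascent).** *Fix $\ell,\ell'\in\mathbb R$ and let $\delta\ge0$. Suppose that every $x$ with $u(x)\ge\ell$ can be joined to $\{u\ge\ell'\}$ by a path on which $u\ge u(x)-\delta$. Then, from any $N$ with $\nu(N)\ge e^{m\ell}$, the expected hitting time of*
$$H=\{N':\nu(N')\ge m^{-C_1}e^{m\ell'}\}$$
*is at most $m^Ce^{m\delta}$. The constants do not depend on $\delta$.*

*Proof.* Let $N\notin H$, and let $x$ maximize $w(N,\cdot)$. Then $e^{mu(x)}\ge w^*(N)\ge\nu(N)$, so $u(x)\ge\ell$. We build a lattice path in two parts.

First move each coordinate of $N$ monotonically to a mode of $P_x$. This does not decrease $w(\cdot,x)$.

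Next let $x(s)$, $s\in[0,1]$, be the given path. For each state, the set of $s$ at which it is a mode of $P_{x(s)}$ is closed. Finitely many such sets cover $[0,1]$, and the modes of any one law form a connected lattice box. So we can walk through modes of the laws $P_{x(s)}$ to a mode of $P_{x(1)}$.

All these states have size at most $Cm$. After erasing loops, the path has at most $m^C$ steps. By Lemma 5.1(a,b), every state on it has $\nu\ge m^{-C}e^{-m\delta}\nu(N)$, and the last lies in $H$ for a suitable $C_1$.

Let $A=\{N':\nu(N')>\nu(N)\}$, which contains $H$. By (5), the effective resistance from $N$ to $A$ is at most $m^Ce^{m\delta}/\nu(N)$. By Lemma 5.1(d), $\nu(A^c)\le m^C\nu(N)$. Proposition A.1 then bounds the expected time to reach $A$ by $m^Ce^{m\delta}$.

Repeat from the state reached. Each stage strictly increases $\nu$, so by Lemma 5.1(d) there are at most $m^C$ stages. ∎

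**Lemma 6.2 (Wells).** *Let $0<\delta<\Delta$. There are a level $h$, a path component $W$ of $\{u>h\}$, and a maximizer $x_0$ of $u$ on $W$, such that $u_0=u(x_0)$ satisfies $h+\delta\le u_0<u^*$. For large $m$:*

(a) *Every mode $N_0$ of $P_{x_0}$ has $|N_0|\le\Lambda m$, $\nu(N_0)\ge m^{-C}e^{mu_0}$ and $p(N_0)\in W$.*

(b) *If $p(N)\in W$, then $\mathbb P_N(p(\cdot)\text{ leaves }W\text{ by time }t)\le t\,m^Ce^{mh}/\nu(N)$.*

*These bounds are uniform for $\delta$ bounded away from zero.*

*Proof.* Some $x$ cannot be joined to a global maximizer within $\{u\ge u(x)-\delta\}$. Take $h=u(x)-\delta$, and let $W$ be the component containing $x$. It is relatively open, and $u=h$ on its relative boundary. So $u$ attains its maximum on $W$, and this maximum is below $u^*$.

In (a), the size bound follows from the definition of a mode, and the mass bound from Lemma 5.1(a,b). The function $w(N_0,\cdot)$ is log-concave. By Lemma 5.1(b,c), every $y$ on the segment from $x_0$ to $p(N_0)$ therefore satisfies
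$$e^{mu(y)}\ge w(N_0,y)\ge m^{-C}e^{mu_0}.$$
For large $m$ the segment lies in $\{u>h\}$, so $p(N_0)\in W$.

For (b), suppose that exactly one of $p(N')$ and $p(N'+e_\omega)$ lies in $W$. Then the segment between them meets $\{u\le h\}$. By (5) and Lemma 5.1(c), all such edges have total conductance at most $\Lambda m^Ce^{mh}$. ∎

*Proof of Theorem 2.2.* By Lemma 5.1(a), there is a fixed $\ell$ such that every admissible initial state has $\nu\ge e^{m\ell}$. Apply Lemma 6.1 with $\ell'=u^*$ and $\delta=\Delta+1/m$. With probability at least $7/8$, the chain hits $H$ by time $m^Ce^{m\Delta}$. From any state of $H$, (6) and Lemma 5.1(c) bound the probability of $\{u(p)\le u^*-\epsilon\}$ at each later time by $m^Ce^{-\epsilon m}$. The strong Markov property gives the upper bound.

By Proposition A.2, $u$ has finitely many local maximum values. Take $\epsilon$ smaller than the gap between $u^*$ and the next one. Apply Lemma 6.2 with $\delta=\Delta-1/m$, and start from $N_0$. With probability at least $1/2$, $p$ stays in $W$ until time $m^{-C}e^{m\Delta}$. On $W$ we have $u\le u_0<u^*-\epsilon$, which gives the lower bound. ∎

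## 7 Proof of Theorem 2.3

Call the interval on which $m(t)=m$ *epoch $m$*, and write $\nu_m$ for $\nu$. Note that $\nu_{m+1}\ge\nu_m$. Under the logarithmic schedule, epoch $m$ has length comparable to $e^{m/c}$.

Suppose that Lemma 6.1 applies with $\delta<1/c$, and fix $\epsilon>0$. Let epoch $m$ start in a state with $\nu_m\ge e^{m\ell}$. By Markov's inequality, the chain hits $H$ during the epoch except with probability $m^Ce^{-m(1/c-\delta)}$. Given that it does, (6) and Lemma 5.1(d) show that its final state has $\nu_m\ge e^{m(\ell'-\epsilon)}$ except with probability $m^Ce^{-\epsilon m}$. For large $m$, therefore,
$$\mathbb P\big(\text{epoch }m+1\text{ starts with }\nu_{m+1}\ge e^{(m+1)(\ell'-2\epsilon)}\big)\ge1-e^{-\kappa m}.\tag{7}$$

*Item 1.* At the start of epoch $m$, $|N|$ is stochastically dominated by a Poisson variable of mean $\Lambda m$. So, except with probability $e^{-\kappa m}$, we have $|N|\le2\Lambda m$ and hence $\nu_m(N)\ge e^{m\ell}$ for a fixed $\ell$.

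Apply (7) with $\ell'=u^*$ and $\delta\in(\Delta,1/c)$. Then apply (6) and Lemma 5.1(c) in the next epoch. For large $t$ this gives
$$\mathbb P\big(u(p(t))\le u^*-3\epsilon\big)\le t^{-\kappa}.\tag{8}$$
Convergence in probability follows. Moreover, $\int_1^\infty\mathbf 1\{u(p(t))\le u^*-3\epsilon\}\,dt/t$ has finite expectation. By Kronecker's lemma, the fraction of such times tends to zero almost surely.

*Item 3.* Take $\delta=1/m$. Epoch $m$ now has length of order $m^{1/\gamma-1}$, while the expected hitting time is at most $m^C$, with $C$ independent of $\epsilon$. For small $\gamma$, (7) holds with error $O(1/m)$, and (8) follows as before.

*Item 2.* Apply Lemma 6.2 with $\delta\in(1/c,\Delta)$. Choose $\epsilon>0$ so that $2\epsilon<\delta-1/c$ and $u$ has no local maximum value in $[u_0-2\epsilon,u_0)$.

If $u(x)\ge u_0-2\epsilon$, then the maximum of $u$ on the path component of $\{u>u(x)-1/(2c)\}$ containing $x$ is a local maximum value. It is therefore at least $u_0$. So (7) holds with $\ell=u_0-2\epsilon$ and $\ell'=u_0$.

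Say that epoch $m$ *starts in the well* if initially $p\in W$ and $\nu_m\ge e^{m(u_0-2\epsilon)}$. By Lemma 6.2(b), $p$ then leaves $W$ during the epoch with probability at most $m^Ce^{-m(\delta-1/c-2\epsilon)}$. Together with (7), this shows that, except with probability $e^{-\kappa m}$, there is no exit and the next epoch also starts in the well.

By Lemma 6.2(a), any sufficiently late epoch starts in the well with positive probability. The errors are summable, so with positive probability $p$ stays in $W$ forever. ∎

## 8 General Forgetting

In this section time is measured in units of $m$, and constants do not depend on $\alpha$. We follow the auxiliary process
$$q_\omega(t)=m^{-1}\sum_s e^{-(t-s)},$$
where the sum runs over the arrival times $s\le t$ of rewards of type $\omega$. Let $\mathcal Q=\{q\in\mathbb R_+^\Omega:|q|\le2\Lambda\}$.

### 8.1 Fluid Paths and Their Basic Properties

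For $q\in\mathbb R_+^\Omega$, define
$$M_{ik}(q)=\sum_{\omega:\,\omega_i=k}q_\omega,\qquad n_i(q)=\sum_kM_{ik}(q),\qquad r(q,x)=\sum_{i,k}|M_{ik}(q)-n_i(q)x_{ik}|.$$
Let $\mathcal X(q)=\{x:r(q,x)=0\}$. This set leaves $x_i$ free when urn $i$ is empty. If $q$ is positive in every coordinate, it is a single point $\bar p(q)$.

With $0\log0=0$, put $J(q,x)=\sum_\omega q_\omega\log(e\,b_\omega(x)/q_\omega)$. Our potential function is
$$F(q)=\max_xJ(q,x)=\sum_\omega q_\omega\log\frac{e\lambda_\omega}{q_\omega}+\sum_{i,k}M_{ik}\log\frac{M_{ik}}{n_i}.$$
It is continuous, and the maximum is attained on $\mathcal X(q)$. The function $J(\cdot,x)$ is concave, with unique maximizer $b(x)$ and maximum $u(x)$. Consequently,
$$F(b(x))\ge u(x)\ \text{ for all }x,\qquad F(q)\le u(x)\ \text{ for }x\in\mathcal X(q),\qquad\max F=u^*.\tag{9}$$

A *fluid path* is a continuous nonnegative path such that each $e^tq_\omega(t)$ is nondecreasing and, whenever $q_\omega(t)>0$,
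$$\dot q_\omega=b_\omega(x)-q_\omega,\qquad x\in\mathcal X(q(t)).$$
For such $\omega$, the right side does not depend on the choice of $x$.

**Lemma 8.1.**

(a) *$F$ is nondecreasing along fluid paths. There is a finite set $\mathcal V\ni u^*$ such that, if $F$ is constant along a fluid path on an interval, its value lies in $\mathcal V$.*

(b) *Let $q^n:[0,1]\to\mathcal Q$ and $x^n:[0,1]\to\mathcal X$ be measurable. Suppose that $r(q^n(t),x^n(t))\to0$ and $q^n(t)-q^n(0)-\int_0^t(b(x^n)-q^n)\,ds\to0$, uniformly in $t$. Then a subsequence of $(q^n)$ converges uniformly to a fluid path.*

*Proof.* (a) The support of a fluid path only grows, so it is constant on each of finitely many intervals. On an interval with support $S$, differentiation gives
$$\dot F=\sum_{\omega\in S}(b_\omega(x)-q_\omega)\log\frac{b_\omega(x)}{q_\omega}\ge0.$$
If this vanishes, then $q_\omega=b_\omega(x)$ on $S$. Writing $u_S=\sum_{\omega\in S}b_\omega$, we get $F(q)=u_S(x)$ and
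$$x_{ik}\,\partial_{ik}u_S(x)=M_{ik}(q)=n_i(q)\,x_{ik}.$$
So $x$ is a critical point of $u_S$ on the relative interior of its face. By Proposition A.2, the finitely many choices of $S$ and of a face give finitely many critical values.

(b) The integrals are uniformly Lipschitz, so a subsequence converges uniformly. The limit satisfies $\dot q\ge-q$. Where $q_\omega(t)>0$, the condition on $r$ gives $b_\omega(x^n(t))\to b_\omega(x)$ for $x\in\mathcal X(q(t))$. Dominated convergence gives the differential equation. ∎

The *flow* $\dot q=b(\bar p(q))-q$ preserves positivity, and $|q|$ satisfies $\frac{d}{dt}|q|\le\Lambda-|q|$. Applying Lemma 8.1 to time shifts shows that, from any positive point of $\mathcal Q$, $F$ increases along the flow to a value in $\mathcal V$.

### 8.2 Reaching the Optimum at Negligible Cost

A *control* is a piecewise continuous function $g:[0,T]\to(0,\infty)^\Omega$, bounded and bounded away from zero. Its path solves $\dot q=g-q$, and is positive for $t>0$. Its *cost* is
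$$\int_0^T\sum_\omega\Psi\big(g_\omega,\,b_\omega(\bar p(q))\big)\,dt,\qquad\Psi(g,b)=g\log(g/b)-g+b\ge0.$$
Following the flow costs nothing.

On bounded sets,
$$b_\omega(\bar p(q))\ge\kappa\,q_\omega^{|\mathcal I|}.\tag{10}$$
So the integrand is $O(\log(e/t))$ near $t=0$. By dominated convergence, the cost of a fixed control is continuous in the starting point. So is its endpoint.

**Proposition 8.2.** *Suppose $\Delta=0$. For every $q^0\in\mathcal Q$ and $\theta,\epsilon>0$, some control from $q^0$ has cost below $\theta$ and ends in $\{F>u^*-\epsilon\}$.*

*Proof.* Write $q\rightsquigarrow q'$ if controls from $q$ of arbitrarily small cost end arbitrarily close to $q'$. By the continuity just noted, this relation is transitive. It is also closed in $q'$.

*Step 1: Small jumps are cheap.* Fix $q$ and a small $\delta>0$. If $q'$ is positive and close enough to $q$, the constant control $g=(q'-e^{-\delta}q)/(1-e^{-\delta})$ is positive and close to $q$. It reaches $q'$ at time $\delta$. Along the way, $q_\omega(t)\ge g_\omega(1-e^{-t})$. By (10) and the boundedness of $g_\omega\log g_\omega$, the cost is $O(\delta\log(1/\delta))$.

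In particular $q\rightsquigarrow q$. So $R=\{q\in\mathcal Q:q^0\rightsquigarrow q\}$ is nonempty and compact. Let $\ell=\max_RF$, and suppose for a contradiction that $\ell<u^*$.

*Step 2: Every $q\in R$ with $F(q)=\ell$ is a local maximizer of $F$ on $\mathcal Q$.* Otherwise there are positive points $q^n\to q$ in $\mathcal Q$ with $F(q^n)>\ell$. Let $\ell^+$ be the least element of $\mathcal V$ above $\ell$. The flow from $q^n$ reaches $\{F\ge(\ell+\ell^+)/2\}$ at no cost. By Step 1, any limit of the points so reached belongs to $R$. This contradicts the definition of $\ell$.

*Step 3: Local maximizers are regular.* Let $q$ be a local maximizer of $F$ on $\mathcal Q$, and let $x\in\mathcal X(q)$. Then $q$ also locally maximizes the concave function $J(\cdot,x)$ on $\mathcal Q$, so $q=b(x)$.

This holds for *every* $x\in\mathcal X(q)$. If positive points $q^n$ converge to $q$, all limit points of $\bar p(q^n)$ lie in $\mathcal X(q)$. Therefore $b(\bar p(q^n))\to q$, even when some urns are empty at $q$.

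*Step 4: Plateaus can be crossed cheaply.* Let $\gamma:[s_1,s_2]\to\mathcal Q$ be a $C^1$ curve of local maximizers, each of whose coordinates is positive throughout or identically zero. For small $v,\eta>0$, follow the path $\gamma(s_1+vt)+\eta\mathbf 1$. Its control $\gamma+v\gamma'+\eta\mathbf 1$ is positive.

Let $\eta\to0$ with $v$ fixed. By Step 3 and compactness, $b(\bar p(\gamma+\eta\mathbf 1))\to\gamma$ uniformly. By (10), the cost of each zero coordinate tends to zero. Each positive coordinate has limiting running cost $\Psi(\gamma_\omega+v\gamma_\omega',\gamma_\omega)=O(v^2)$, over a time $O(1/v)$. The total cost can thus be made arbitrarily small, and Step 1 gives $\gamma(s_1)\rightsquigarrow\gamma(s_2)$.

*Step 5: Contradiction.* Take $q\in R$ with $F(q)=\ell$, and $x\in\mathcal X(q)$. By Steps 2 and 3, $q=b(x)$ and $u(x)=\ell$.

Since $\Delta=0$, the component of $\{u\ge\ell-\delta\}$ containing $x$ contains a global maximizer for every $\delta>0$. These compact connected sets are nested, so the same holds for $\delta=0$. By Proposition A.2, a semialgebraic path $x(s)$, $s\in[0,1]$, joins $x$ to a global maximizer within $\{u\ge\ell\}$. Put $\gamma(s)=b(x(s))$. By (9), $F(\gamma(s))\ge\ell$ and $F(\gamma(1))=u^*$.

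Let $s^*=\sup\{s:\gamma([0,s])\subset R\}$. Then $\gamma(s^*)\in R$, so $F(\gamma(s^*))=\ell$ and $s^*<1$. By Step 2, $F\le\ell$ near $\gamma(s^*)$. So all nearby points of $\gamma$ are local maximizers.

On a short interval to the right of $s^*$, $\gamma$ is $C^1$ and each coordinate is positive throughout or identically zero. Apply Step 4 on $[s_1,s_2]$ and let $s_1\downarrow s^*$, using Step 1 to reach the starting point. This gives $\gamma(s^*)\rightsquigarrow\gamma(s_2)$ for every $s_2$ in the interval, contradicting the definition of $s^*$. ∎

### 8.3 Proof of Theorem 2.4

Let $\hat p(t)$ be the value of $p$ at the latest update, with $\hat p=p$ if $\beta=\infty$. Let $\mathcal F_t$ contain the history up to $t$, including the entire weight paths $Y$ of rewards that have already arrived. Revealing these paths does not change the arrival intensities.

**Lemma 8.3.** *For $\eta,T>0$ there are $\alpha_0,\kappa>0$ with the following property. For large $m$, all $\alpha\le\alpha_0m$ and all $t_0\ge1$, with probability at least $1-e^{-\kappa m}$, the following hold throughout $[t_0,t_0+T]$:*

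(a) $q(t)\in\mathcal Q$;

(b) $r(q(t),p(t))\le\eta$ *and* $r(q(t),\hat p(t))\le\eta$;

(c) $\big|q(t)-q(t_0)-\int_{t_0}^t(b(\hat p)-q)\,ds\big|\le\eta$;

(d) $|O_{ik}(t)/m-e^{-(t-t_0)}M_{ik}(q(t_0))|\le\eta$, *where $O_{ik}$ is the part of $Q_{ik}$ due to rewards that arrived by $t_0$.*

The proof is in Appendix B.2. Event (d) is $\mathcal F_{t_0}$-measurable.

Fix a small $\epsilon>0$ with $u^*-\epsilon\notin\mathcal V$, and let $G=\{q\in\mathcal Q:F(q)\ge u^*-\epsilon\}$.

**Lemma 8.4 (Stability).** *There is $\kappa_0>0$ such that, for small $\alpha/m$, large $m$ and all $t\ge1$,*
$$\mathbb P\big(q(t)\in G,\ q(t+1)\notin G\big)\le e^{-\kappa_0m}.$$

*Proof.* For small enough $\eta$, properties (a)–(c) of Lemma 8.3 rule out this event. Otherwise Lemma 8.1(b) would give a fluid path with $F(q(0))\ge u^*-\epsilon\ge F(q(1))$. By Lemma 8.1(a), $F$ would be constant at $u^*-\epsilon\notin\mathcal V$, which is impossible. ∎

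**Lemma 8.5 (Recovery).** *Let $q^0\in\mathcal Q$ and $\theta>0$. There are a neighborhood $U$ of $q^0$, an integer $T$, and $\eta>0$ such that, for large $m$ and $1/m\le\alpha\le\eta m$,*
$$\mathbb P\big(q(t_0+T)\in G\mid\mathcal F_{t_0}\big)\ge e^{-3\theta m}$$
*whenever $q(t_0)\in U$ and property (d) of Lemma 8.3 holds.*

*Proof.* Shift time so that $t_0=0$. Take the control $g$ of Proposition 8.2, with path $\bar q$. Extend it by the flow to an integer time $T$ at which $|\bar q(T)|<2\Lambda$. Then $G$ is a neighborhood of $\bar q(T)$.

For a small $\delta>0$, let $\tilde x(t)$ be the uniform profile for $t<\delta$, and $\bar p(\bar q(t))$ afterwards. Its coordinates are bounded away from zero, because every action occurs in some type. Define a new law $\tilde{\mathbb P}$ as follows, leaving the laws of the weights and update times unchanged.

- If $\beta=\infty$, type $\omega$ arrives at rate $mg_\omega(t)$.
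- If $\beta<\infty$, an update at time $t$ draws the pure profile $z$ from $\tilde x(t)$, and type $\omega$ arrives at rate $mg_\omega(t)\,z(t)(\omega)/\tilde x(t)(\omega)$.

*Relative entropy.* If $\beta=\infty$, Girsanov's formula gives
$$m^{-1}\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)=\tilde{\mathbb E}\int_0^T\sum_\omega\Psi(g_\omega,b_\omega(p))\,dt.$$
If $\beta<\infty$, it gives instead
$$\tilde{\mathbb E}\int_0^T\Big[\sum_\omega\frac{z(\omega)}{\tilde x(\omega)}\Psi(g_\omega,b_\omega(\tilde x))+\beta\sum_i\mathrm{KL}(\tilde x_i\|p_i)\Big]dt.$$
Updates occur at rate $\beta m$, so $\tilde{\mathbb E}z(t)(\omega)\to\tilde x(t)(\omega)$ for almost every $t$. In both cases, with $C$ independent of $\delta$,
$$m^{-1}\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)\le\theta+C\delta+C\,\tilde{\mathbb E}\int_0^T\sum_{i,k}\Big|\log\frac{\tilde x_{ik}}{p_{ik}}\Big|\,dt+o(1).\tag{11}$$

*Moments.* Let $Q'_{ik}(t)$ be the weight contributed by rewards arriving after time $0$. Under $\tilde{\mathbb P}$, these rewards are Poisson given $z(\cdot)$, and the correlations of $z$ decay like $e^{-\beta m|t-s|}$. Hence
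$$\tilde{\mathbb E}Q'_{ik}(t)/m\to M_{ik}\big(\bar q(t)-e^{-t}q^0\big)\ \text{ uniformly},\qquad\widetilde{\mathrm{Var}}\,Q'_{ik}(t)\le Cmt.\tag{12}$$
Also $\tilde{\mathbb E}Q'_{ik}(t)\ge\kappa mt$ for $1/m\le t\le\delta$. On $[0,\delta]$ the constants do not depend on $\delta$.

*The interval $[0,\delta]$.* The total weight in each urn has mean $O(m)$, and $\log(m/\alpha)\le2\log m$. Jensen's and Chebyshev's inequalities give
$$\tilde{\mathbb E}\log\frac1{p_{ik}(t)}\le C\log\frac et+C\log m\cdot\min\Big\{1,\frac1{mt}\Big\}.$$
This interval contributes $O(\delta\log(1/\delta))+o(1)$ to (11). Fix $\delta$ so that the terms involving $\delta$ total less than $\theta/2$.

*The interval $[\delta,T]$.* Here $\bar q$ is bounded away from zero. By (d) and (12), $p(t)$ is as close to $\tilde x(t)$ as we wish once $U$ and $\eta$ are small, except with probability $O(1/m)$. Since $\tilde{\mathbb E}\log^2p_{ik}(t)=O(\log^2m)$, the exceptional event contributes $o(1)$.

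We can thus arrange that $\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)\le2\theta m$. The same moment computation shows that $\tilde{\mathbb P}(q(T)\in G)\ge3/4$ for small $U$ and large $m$. All estimates are uniform over the stated histories, and Proposition A.3 finishes the proof. ∎

Now take $\theta=\kappa_0/4$ and cover $\mathcal Q$ by finitely many of the neighborhoods $U$. Let $T$ be the largest of their horizons and $\eta$ the smallest of their tolerances, and take $\alpha_0$ small enough for all of them. By Lemma 8.3, properties (a) and (d) fail with probability at most $e^{-\kappa_1m}$, for some $\kappa_1>0$.

Let $f(t)=\mathbb P(q(t)\notin G)$. By Lemma 8.4, outside an event of probability $Te^{-\kappa_0m}$, a visit to $G$ at any of the times $t,t+1,\dots,t+T$ implies $q(t+T)\in G$. Lemma 8.5 therefore gives
$$f(t+T)\le f(t)-e^{-3\theta m}\big(f(t)-e^{-\kappa_1m}\big)+Te^{-\kappa_0m}.$$
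It follows that $\limsup_tf(t)\le e^{-\kappa_1m}+Te^{-\kappa_0m/4}$.

Finally, by (9) and compactness, $q\in G$ and $r(q,p)\le\eta'$ imply $u(p)\ge u^*-2\epsilon$ when $\eta'$ is small. Lemma 8.3(b) completes the proof, since $\epsilon$ can be taken arbitrarily small. ∎

## 9 Proof of Corollary 2.5

Changing one urn at a time along segments, any profile can be moved to a vertex without lowering $u$. Next move the sender to a pure best reply. The payoff is then the total probability of the set $S$ of states that the receiver guesses at some signal.

Suppose this payoff is below $u^*$. Then there is a state $j\notin S$ for which one of the following holds.

1. Two signals $\sigma,\sigma'$ lead to the same guess $j'$. Let state $j'$ send $\sigma'$ and state $j$ send $\sigma$, which leaves $u$ unchanged. Changing the guess at $\sigma$ to $j$ then gains $\varphi_j$.
2. All signals lead to different guesses, and some $\sigma$ leads to a guess $j'$ with $\varphi_{j'}<\varphi_j$. Let state $j$ send $\sigma$, which leaves $u$ unchanged. Changing the guess at $\sigma$ to $j$ then gains $\varphi_j-\varphi_{j'}$.

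Each move changes one urn, so $u$ is nondecreasing along the corresponding segment. There are finitely many vertices, so repeating the procedure reaches a global maximizer. ∎

## 10 Discussion

The two methods have different limits. Theorems 2.1–2.3 allow any depth, but use additive exploration and require participants to forget a reward together. Theorem 2.4 removes both requirements, but assumes $\Delta=0$. We do not determine which equilibrium is selected under discounting or independent forgetting when $\Delta>0$.

The bounds on learning time are proved only for exponential lifespans, and their polynomial exponents depend on the game. The boundary case $c\Delta=1$ remains open. So does the fastest memory growth that still ensures optimal signaling.

## References

- Argiento, R., Pemantle, R., Skyrms, B., and Volkov, S. (2009). Learning to signal: analysis of a micro-level reinforcement model. *Stochastic Process. Appl.* 119.
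- Barrett, J., and Zollman, K. (2009). The role of forgetting in the evolution and learning of language. *J. Exp. Theor. Artif. Intell.* 21.
- Beggs, A. (2005). On the convergence of reinforcement learning. *J. Econom. Theory* 122.
- Blume, L. (1993). The statistical mechanics of strategic interaction. *Games Econom. Behav.* 5.
- Bochnak, J., Coste, M., and Roy, M.-F. (1998). *Real Algebraic Geometry.* Springer.
- Chasparis, G. (2019). Stochastic stability of perturbed learning automata in positive-utility games. *IEEE Trans. Automat. Control* 64.
- Fox, M., Touri, B., and Shamma, J. (2015). Dynamics in atomic signaling games. *J. Theoret. Biol.* 376.
- Freidlin, M., and Wentzell, A. (1998). *Random Perturbations of Dynamical Systems.* Springer.
- Hajek, B. (1988). Cooling schedules for optimal annealing. *Math. Oper. Res.* 13.
- Hu, Y., Skyrms, B., and Tarrès, P. (2011). Reinforcement learning in signaling game. arXiv:1103.5818.
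- Kelly, F. (1979). *Reversibility and Stochastic Networks.* Wiley.
- Lember, J., and Watkins, C. (2019). An evolutionary model that satisfies detailed balance. arXiv:1902.10834.
- Lewis, D. (1969). *Convention.* Harvard University Press.
- Neal, R., and Hinton, G. (1998). A view of the EM algorithm that justifies incremental, sparse, and other variants. In *Learning in Graphical Models.* Kluwer.
- Pawlowitsch, C. (2007). Finite populations choose an optimal language. *J. Theoret. Biol.* 249.
- Roth, A., and Erev, I. (1995). Learning in extensive-form games. *Games Econom. Behav.* 8.
- Ui, T. (2000). A Shapley value representation of potential games. *Games Econom. Behav.* 31.
- Watkins, C., and Buttkewitz, Y. (2014). Sex as Gibbs sampling: a probability model of evolution. arXiv:1402.2704.
- Xu, K., and Yun, S.-Y. (2019). Reinforcement with fading memories. arXiv:1907.12227.
- Yongacoglu, B., Arslan, G., and Yüksel, S. (2022). Decentralized learning for optimality in stochastic dynamic teams and games with local control and global state information. *IEEE Trans. Automat. Control* 67.

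## A Technical Preliminaries

**Proposition A.1.** *For a positive recurrent continuous-time chain with reversible measure $\nu$, the hitting time of $A$ satisfies $\mathbb E_N\tau_A\le\nu(A^c)R_{\mathrm{eff}}(N,A)$. The effective resistance is at most the sum of the inverse conductances along any path from $N$ to $A$.*

Indeed, the Green function $\Gamma$ of the chain killed on $A$ satisfies $\nu(N)\Gamma(N,y)=\nu(y)\Gamma(y,N)\le\nu(y)\Gamma(N,N)$, and $\Gamma(N,N)=\nu(N)R_{\mathrm{eff}}(N,A)$. Sum over $y\notin A$. The path bound is Rayleigh's monotonicity principle.

**Proposition A.2** (Bochnak, Coste and Roy, 1998, Chapters 2 and 9). *A polynomial has finitely many critical values on an affine subspace. Two points in the same connected component of a semialgebraic set are joined in it by a continuous semialgebraic path. A semialgebraic function on an interval is $C^1$ and of constant sign on each of finitely many open intervals that cover all but finitely many points.*

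A local maximizer of $u$ is a critical point on the relative interior of its face. So $u$ has finitely many local maximum values.

**Proposition A.3.** *For any event $E$, $\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P)\ge\tilde{\mathbb P}(E)\log(1/\mathbb P(E))-\log2$.*

This is the data-processing inequality applied to $\mathbf 1_E$.

## B Proofs for Lemmas

### B.1 Proof of Lemma 5.1

(a) Let $x$ maximize $w(N,\cdot)$. For $z\in\mathcal X$ and $y=(1-1/m)x+z/m$,
$$w(N,y)\ge(1-1/m)^{|\mathcal I||N|}w^*(N)\ge w^*(N)/C.$$
Restrict to $z$ with all $z_{ik}\ge1/(2|\mathcal K_i|)$. The resulting points $y$ fill a set of volume at least $m^{-C}$, on which the density of $D$ is at least $m^{-C}$. This proves the first bound. For the second, evaluate $w$ at the uniform profile and use $N_\omega!\le(Bm)^{N_\omega}$ to get $w^*(N)\ge e^{-Cm}$.

(b) A Poisson variable of mean $\theta$ is at most $2\theta$ with probability at least $1/2$. So its mode has probability at least $1/(4\theta+2)$. Multiply over $\omega$.

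(c) Put $n_i=\sum_kQ_{ik}$ and $a_i=1+\alpha|\mathcal K_i|$. The weight $w(N,y)$ depends on $y$ through $\prod y_{ik}^{Q_{ik}}$, which is maximal at $y_{ik}=Q_{ik}/n_i$ for the nonempty urns. On the segment, $y_{ik}\ge Q_{ik}/(n_i+a_i)$. Hence
$$\frac{w(N,y)}{w^*(N)}\ge\prod_{i:\,n_i>0}\Big(\frac{n_i}{n_i+a_i}\Big)^{n_i}\ge e^{-\sum_ia_i}.$$
If $u(y)\le h$, it follows that $\nu(N)\le Ce^{mh}\sup_xP_x(N)$. The sum over $n$ of the largest Poisson probability of $n$, among means at most $m\Lambda$, is at most $m\Lambda+2$. So $\sum_N\sup_xP_x(N)\le(m\Lambda+2)^{|\Omega|}$.

(d) Since $\sum_{|N|=n}w(N,x)=(mu(x))^n/n!$, for large $B'$ we have
$$\nu\{|N|>B'm\}\le\sum_{n>B'm}\frac{(m\Lambda)^n}{n!}\le e^{m(e\Lambda-B')}<e^{m\ell}.$$
There are at most $m^C$ other states. Both claims follow. ∎

### B.2 Proof of Lemma 8.3

Arrivals can be obtained by thinning a Poisson process of rate $\Lambda m$. Chernoff bounds for this process give (a). They also show that, except with probability $e^{-\kappa m}$, every interval of a fixed small length $\zeta$ in $[t_0-1,t_0+T]$ contains at most $C\zeta m$ arrivals.

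Fix $t$. The difference $Q_{ik}(t)-mM_{ik}(q(t))$ is a sum, over the relevant arrival times $s$, of terms $Y_i(t-s)-e^{-(t-s)}$. Revealing the rewards in order makes this a martingale. Its jumps are at most $1$, and its predictable quadratic variation is at most $\Lambda m\int_0^te^{-(t-s)}ds\le\Lambda m$. Bernstein's inequality for martingales bounds it by any fixed multiple of $m$, except with probability $e^{-\kappa m}$. The same argument applies to the rewards that arrived by $t_0$.

Apply these bounds on a grid of mesh $\zeta$. Existing weights only decrease, and each arrival adds at most $1$. So the values between grid points are bounded by the neighboring grid values, up to $C\zeta m$. This proves (d), and shows that $Q/m$ is uniformly close to $M(q)$. Both choice rules use weights within $\alpha\le\alpha_0m$ of $Q_{ik}$, so the first part of (b) follows.

If $\beta<\infty$, a gap longer than $\zeta$ between updates occurs in the window with probability at most $Cme^{-\beta\zeta m}$. Otherwise $q$ changes by $O(\zeta)$ between updates, which gives the second part of (b).

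For (c), note that $q(t)-q(t_0)+\int_{t_0}^tq\,ds$ is the vector of arrival counts divided by $m$. By Bernstein's inequality it is uniformly close to its compensator. This settles the case $\beta=\infty$.

If $\beta<\infty$, the compensator is $\int b(z)\,ds$, where $z$ is the pure profile in force. Let $z_j$ be the profile drawn at update time $S_j$, and let $\tau_j$ be the following gap. Up to boundary terms of size $O(\zeta)$,
$$\int_{t_0}^t\big(b(z)-b(\hat p)\big)\,ds=\sum_j\tau_j\big(b(z_j)-b(p(S_j))\big).$$
The summands are martingale differences, since $\tau_j$ is independent of $z_j$ and of the past. They are dominated by constant multiples of exponential variables of mean $1/(\beta m)$. Except with exponentially small probability, there are at most $2\beta mT$ of them. The maximal Bernstein inequality gives (c). ∎
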